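\documentclass[twocolumn,amsmath,amssymb,nofootinbib,10pt]{revtex4-1}

\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bV}{\mathbf V}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Provably Learning the $H$-theorem from a Single Run}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $H$-theorem gives a dilute gas a quantitative arrow of time. Neural networks trained only to order snapshots of hard disks have been observed to resemble the $H$-functional after an affine fit. We prove that temporal ordering determines this functional and that no fit is needed. We consider smooth \textit{DeepSets} networks in the Boltzmann--Grad limit, with a finite mean number of collisions between frames and a ranking loss whose temperature is trained along with the weights. The loss measured on a single run then has a deterministic limit. Under a growth condition on the network, the deviation of its output from $-H$ plus a constant is bounded by a power of the excess loss, and the smallest attainable excess vanishes as the width grows. This holds for consecutive frames up to Lanford's time, and for arbitrary times if the positions are redrawn before the second frame of each pair is computed. We also find the optimal temperature and show that a fixed temperature does not select $H$.
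\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Boltzmann showed in 1872 that a functional $H$ of the velocity distribution can only decrease when a dilute gas is left to itself \cite{boltzmann}. The collisions that drive this decrease are reversible, so the result also needs a statistical ingredient. This is molecular chaos, the independence of particles that are about to collide \cite{cercignani}. Lanford derived the Boltzmann equation from random initial data for a fraction of the mean free time \cite{lanford,onesided}, and Deng, Hani and Ma extended the derivation to the lifespan of a regular solution \cite{dhm1,dhm2}.

A newer question is whether entropy can be discovered from the order of observations alone. Scalars trained to increase in time have been compared with the free energy of a diffusion \cite{rahaman} and with the equilibrium entropy of a gas \cite{kuroyanagi}. Closest to the present work, Lier \cite{lier} trained a permutation-invariant network on adjacent frames of $500$ hard-disk runs. Its output followed $H$ after a slope and an offset had been fitted to each run. These comparisons are numerical, and they leave open why $H$ should appear. Every increasing function of $-H$ orders the macroscopic states equally well.

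Part of an answer is known for stochastic dynamics. The optimal classifier of forward and reversed transitions computes their log-likelihood ratio. This ties it to the fluctuation theorem \cite{crooks,seif} and to entropy production \cite{kim,ji}. For a suitably chosen transition kernel, the same principle estimates a log-density, as in conditional noise-contrastive estimation \cite{ceylan,yair}. Time reversal of random collisions also underlies the large deviation theory of the Boltzmann equation \cite{bouchet}. We borrow this principle. It does not by itself settle the problem of Ref.~\cite{lier}, where the dynamics is deterministic, the positions are hidden, and a network of fixed size must handle arbitrarily many particles.

Here we prove that a network $h$ trained on one run of a large hard-disk gas satisfies
\begin{align}
\label{eq:informal}
    h(\bV_t)-h(\bV_0)\approx-\big[H(t)-H(0)\big],
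\end{align}
where $\bV_t$ is the set of velocities at time $t$. The error is controlled by the loss and tends to zero as the network widens. The slope $-1$ is a prediction, and the network learns the entropy production rate as well. To our knowledge, this is the first proof that temporal ordering identifies $H$ for a mechanical many-particle system. For unmodified consecutive frames, the proof covers Lanford's time interval. It covers every finite interval if the second frame of each pair is computed from freshly drawn positions.

In Sec.~\ref{sec:boltzmann}, we collect the properties of the Boltzmann equation that we need. In Sec.~\ref{sec:disks}, we define the data and state a Poisson limit for the collisions between frames. In Sec.~\ref{sec:learning}, we introduce the model and find the limit of its loss. In Sec.~\ref{sec:comparison}, we prove Eq.~\eqref{eq:informal} and examine the role of the temperature. The appendices prove the Poisson limit and construct networks with nearly optimal loss.

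\section{Boltzmann equation}
\label{sec:boltzmann}
We label a collision by $c=(\bv,\bv_*,\bn)$, where $\bv$ and $\bv_*$ are the incoming velocities and $\bn$ is the unit vector from the center of the first disk to that of the second. With $\bu=\bv-\bv_*$, the disks approach when $\bu\cdot\bn>0$ and leave with
\begin{align}
    \bv'=\bv-(\bu\cdot\bn)\bn,\qquad
    \bv_*'=\bv_*+(\bu\cdot\bn)\bn .
\end{align}
The homogeneous Boltzmann equation for the velocity density $f_t(\bv)$ is
\begin{align}
\label{eq:boltzmann}
    \partial_tf=\iint d\bv_*\,d\bn\,(\bu\cdot\bn)_+\big[f'f_*'-ff_*\big],
\end{align}
where $f_*=f_t(\bv_*)$, $f'=f_t(\bv')$ and $f_*'=f_t(\bv_*')$. We assume that $f_0$ is a continuous probability density that is not Maxwellian, and that $f_0(\bv)e^{\beta|\bv|^2}$ lies between two positive constants for some $\beta>0$.

On any interval $[0,T]$, the energy-conserving solution then obeys
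\begin{align}
\label{eq:gauss}
    C^{-1}e^{-\beta_-|\bv|^2}\leq f_t(\bv)\leq Ce^{-\beta_+|\bv|^2}.
\end{align}
The lower bound holds for any $\beta_->\beta$, because the loss rate in Eq.~\eqref{eq:boltzmann} is at most $C(1+|\bv|)$. The upper bound holds for some $\beta_+>0$ by Theorem~3.1 of Ref.~\cite{agt}, which propagates pointwise Gaussian bounds, with a possibly smaller exponent, for hard potentials with integrable angular kernel in two or more dimensions. Throughout, $C$ denotes a constant that may change from line to line.

We introduce the collision measure and the change of a function $\psi$ in a collision,
\begin{align}
    q_t(dc)&=\tfrac12ff_*\,(\bu\cdot\bn)_+\,d\bv\,d\bv_*\,d\bn,\\
    D\psi(c)&=\psi(\bv')+\psi(\bv_*')-\psi(\bv)-\psi(\bv_*).
\end{align}
The weak form of Eq.~\eqref{eq:boltzmann} is
\begin{align}
\label{eq:weak}
    \int d\bv\,\psi\,\partial_tf=\int D\psi\,dq_t .
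\end{align}
The inverse of $c$ is the collision $c^\dagger=(\bv',\bv_*',-\bn)$. The involution $c\mapsto c^\dagger$ changes the sign of $D\psi$ and preserves $(\bu\cdot\bn)_+d\bv\,d\bv_*d\bn$. It therefore maps $q_t$ to $e^{-s_t}q_t$, where
\begin{align}
    s_t(c)=\log\frac{ff_*}{f'f_*'}=-D\log f_t(c).
\end{align}
For $H(t)=\int d\bv\,f_t\log f_t$, this gives the $H$-theorem
\begin{align}
\label{eq:Htheorem}
    \frac{dH}{dt}=-\int s_t\,dq_t=-\frac12\int s_t\big(1-e^{-s_t}\big)dq_t\leq0,
\end{align}
with equality only for a Maxwellian. Equation~\eqref{eq:gauss} justifies differentiating under the integral.

\section{Hard disk dynamics}
\label{sec:disks}
We place $N$ disks of diameter $\eps$ in a periodic box of unit area. The initial velocities are independent with density $f_0$, and the positions are uniform, conditioned on the absence of overlaps. The disks then fly freely and collide elastically. For almost every configuration, this flow is well defined and has finitely many collisions, all at distinct times, in any bounded interval \cite{alexander}.

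We record the velocities $\bV_k$ at the times $t_k=k\Delta t$, where $\Delta t=T/N_t$, and take the limit
\begin{align}
\label{eq:scaling}
    \eps\to0,\qquad N\eps\to1,\qquad N\Delta t\to\lambda\in(0,\infty).
\end{align}
The last condition keeps the mean number of collisions per frame finite. For comparison, a mean-free-path estimate with the parameters of Ref.~\cite{lier} gives about $15$ collisions per frame.

The training data are pairs $(\bV_k,\bV_k')$ with $0\leq k<N_t$, all obtained from one run. We consider two protocols.
\begin{itemize}
\item[(C)] \textit{Consecutive frames.} Here $N=1/\eps$, $\bV_k'=\bV_{k+1}$, and $T$ is at most Lanford's time $T_L$.
\item[(R)] \textit{Redrawn positions.} Here $T$ is arbitrary, and $N$ is Poisson with mean $1/\eps$ before the conditioning on overlaps. To obtain $\bV_k'$, we give a copy of $\bV_k$ new uniform nonoverlapping positions, independently for each $k$, and evolve it for a time $\Delta t$. The run itself is never interrupted.
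\end{itemize}
Neither protocol gives the learner any information about $f_t$ beyond the frames. We write $\mu_k$ and $\mu_k'$ for the empirical distributions of $\bV_k$ and $\bV_k'$, and $\av a_k=N_t^{-1}\sum_{k<N_t}a_k$ for an average over frames.

Two results on the Boltzmann--Grad limit will be used. The first is Lanford's theorem \cite{lanford}, in the periodic form of Sec.~2 of Ref.~\cite{onesided}. For $N=1/\eps$ there is a $T_L>0$ such that, for $t\leq T_L$, the $m$-particle marginals satisfy
\begin{align}
\label{eq:lanford}
    F_m(t)\leq C^m\exp\Big[-\beta\Big(1-\frac{t}{2T_L}\Big)\sum_{i=1}^m|\bv_i|^2\Big].
\end{align}
Moreover, $F_m(t)\to\prod_if_t(\bv_i)$, uniformly in $t$ and on compact sets of \textit{good} configurations. A configuration is good if no two of its centers coincide under backward free flight during a fixed time $T_1\geq T_L$. Good configurations form an open set. Passing to the limit in Eq.~\eqref{eq:lanford} shows that one may take $\beta_+=3\beta/4$ in Eq.~\eqref{eq:gauss} when $T\leq T_L/2$.

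The second is Theorem~1 of Ref.~\cite{dhm2}. For the ensemble of protocol (R), it states that the rescaled $m$-particle correlation functions converge to $\prod_if_t(\bv_i)$ in $L^1$, uniformly on $[0,T]$, provided that $f_t$ and the spatial gradient of $f_0$ have Gaussian upper bounds. The first bound is Eq.~\eqref{eq:gauss}, and the gradient vanishes here.

In either protocol, the cases $m=1,2$ control the mean and variance of empirical averages. Hence $N\eps\to1$ in probability and, for any metric of weak convergence and any $\eta>0$,
\begin{align}
\label{eq:lln}
    \max_k\,\mathbb P\big[\operatorname{dist}(\mu_k,f_{t_k})>\eta\big]\to0 .
\end{align}

The loss is sensitive to individual collisions, so Eq.~\eqref{eq:lln} is not enough. Draw $t$ uniformly from $[0,T]$, and then draw a Poisson process $\Pi$ of collisions with intensity $\lambda q_t$. We denote the average over both by $\langle\cdot\rangle$. The next statement says that one run samples this ensemble.

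\begin{proposition}
\label{prop:poisson}
Let $\psi_t(\bv)$ be bounded and continuous, let $\ell$ be Lipschitz, and put $Y_k=N\int\psi_{t_k}\,d(\mu_k'-\mu_k)$. Let $n_k$ be the number of disks that collide between $\bV_k$ and $\bV_k'$. In both protocols,
\begin{align}
\label{eq:poisson}
    \av\ell(Y_k)\to\Big\langle\ell\Big(\sum_{c\in\Pi}D\psi_t(c)\Big)\Big\rangle
\end{align}
in probability. Furthermore, $\av n_k$ is bounded in probability, and for any random $r_k\in[0,1]$,
\begin{align}
\label{eq:ui}
    \av r_k\to0\quad\Longrightarrow\quad\av n_kr_k\to0,
\end{align}
where both limits are in probability.
\end{proposition}

The proof is given in Appendix~\ref{app:C} for protocol (C) and in Appendix~\ref{app:R} for protocol (R).

\section{Machine learning the $H$-theorem}
\label{sec:learning}
We use DeepSets networks \cite{zaheer} with any number $L\geq0$ of global-context layers \cite{lier}. Each velocity is first mapped into the unit disk by $\by_i=\bv_i/\sqrt{1+|\bv_i|^2}$. The network then computes
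\begin{subequations}
\label{eq:model}
\begin{align}
    \bz_i^{(0)}&=\phi_0(\by_i),\\
    \bz_i^{(l)}&=\phi_l\big(\bz_i^{(l-1)},\overline\bz^{(l-1)}\big),\quad 1\leq l\leq L,\\
    h&=\rho\big(\overline\bz^{(L)}\big),
\end{align}
\end{subequations}
where a bar denotes the mean over particles. All maps are assumed to be smooth in their inputs and weights. Up to the input map and the smoothing of its activations, the model of Ref.~\cite{lier} is the case $L=1$. We call a network \textit{plain} if $L=0$ and both $\phi_0$ and $\rho$ have one hidden $\tanh$ layer and a linear output. A \textit{compact family} consists of one architecture with weights in a compact set.

Replacing particle means by integrals defines $h(\mu)$ for every probability measure $\mu$. The chain rule gives
\begin{align}
\label{eq:variation}
    h(\nu)-h(\mu)=\int_0^1dr\int\psi_{\mu+r(\nu-\mu)}\,d(\nu-\mu),
\end{align}
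where the first variation $\psi_\mu(\bv)$ is a linear combination of the features $\bz^{(l)}(\bv)$. Its coefficients are built from finitely many averages of smooth functions on the closed unit disk. On a compact family, $\psi_\mu$ is therefore bounded and continuous in $\bv$. In the supremum norm, it is Lipschitz in the weights and Lipschitz in $\mu$ for the total variation distance. Both $h$ and $\psi_\mu$ are also uniformly continuous in $\mu$ for weak convergence.

We say that $h$ has \textit{sensitivity} $\kappa$ if
\begin{align}
\label{eq:sensitivity}
    |\psi_\mu(\bv)|\leq\kappa(1+|\bv|^2)\quad\text{for all }\mu,\bv .
\end{align}
This limits the influence of a single particle on $Nh$ to a multiple of one plus its energy. It places no restriction on width or depth.

With $\ell(x)=\log(1+e^{-x})$, our ranking loss \cite{burges} is
\begin{align}
\label{eq:loss}
    \cL_N(h)=\av\ell(A_k),\quad A_k=N\big[h(\bV_k')-h(\bV_k)\big].
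\end{align}
Reference~\cite{lier} instead divides the outputs by their standard deviation $\sigma$ over the batch, and by a temperature $\tau$. If we take the run as one batch and drop the small regularizer in $\sigma$, that loss is
\begin{align}
\label{eq:standardized}
    \cL^{(0)}(h,\tau)=\cL_N\Big(\frac{h}{N\tau\sigma}\Big).
\end{align}
Minimizing $\cL_N$ thus amounts to minimizing $\cL^{(0)}$ with $\tau$ included among the trained parameters.

We now take the limit~\eqref{eq:scaling}. Let $Y_k$ be as in Proposition~\ref{prop:poisson}, with $\psi_t=\psi_{f_t}$. The total variation norm of $\mu_k'-\mu_k$ is at most $2n_k/N$. Equation~\eqref{eq:variation} then gives $|A_k-Y_k|\leq Cn_kr_k$, where
\begin{align}
    r_k=\min\Big\{1,\frac{n_k}{N}+\big\|\psi_{\mu_k}-\psi_{f_{t_k}}\big\|_\infty\Big\}.
\end{align}
By Eq.~\eqref{eq:lln} and the bound on $\av n_k$, we have $\av r_k\to0$. Since $\ell$ is Lipschitz, Eqs.~\eqref{eq:poisson} and \eqref{eq:ui} show that $\cL_N(h)$ converges in probability to
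\begin{align}
\label{eq:limitloss}
    \cL(h)=\langle\ell(A)\rangle,\qquad A=\sum_{c\in\Pi}D\psi_{f_t}(c).
\end{align}
On a compact family $\cH$, the loss $\cL_N$ is Lipschitz in the weights with constant $C\av n_k$, and $\cL$ is Lipschitz as well. Covering the weights by finitely many small balls yields
\begin{align}
\label{eq:uniform}
    \sup_{h\in\cH}|\cL_N(h)-\cL(h)|\to0
\end{align}
in probability.

\section{Comparison with $H$-functional}
\label{sec:comparison}
The first variation of $-H$ is $-\log f_t$, up to a constant. Its counterparts of $A$ and $\cL(h)$ are
\begin{align}
    S=\sum_{c\in\Pi}s_t(c),\qquad\cL_*=\langle\ell(S)\rangle .
\end{align}
We fix an exponent $\gamma$ with
\begin{align}
\label{eq:gamma}
    0<\gamma\leq\frac12,\qquad\gamma<\frac{\beta_+}{2\beta_--\beta_+}.
\end{align}
For $T\leq T_L/2$, we can take $\beta_+=3\beta/4$ and $\beta_-$ close to $\beta$, so $\gamma=1/2$ is allowed.

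\begin{theorem}
\label{thm:stability}
Every network of sensitivity $\kappa$ satisfies $\cL(h)\geq\cL_*$ and
\begin{align}
\label{eq:stability}
\begin{split}
    \int_0^T&dt\,\Big|\frac{d}{dt}h(f_t)+\frac{dH}{dt}\Big|\\
    &\leq C_1(1+\kappa)^{1-\gamma}\big[\cL(h)-\cL_*\big]^\gamma .
\end{split}
\end{align}
The constant $C_1$ depends only on $f_0$, $T$, $\lambda$ and $\gamma$.
\end{theorem}

\begin{proof}
Replace every collision in $\Pi$ by its inverse. The resulting process $\Pi^\dagger$ is Poisson with intensity $\lambda e^{-s_t}q_t$, which has the same total mass as $\lambda q_t$. Its law therefore has density $e^{-S}$ relative to that of $\Pi$, so that
\begin{align}
    \big\langle G(t,\Pi^\dagger)\big\rangle=\big\langle e^{-S}G(t,\Pi)\big\rangle .
\end{align}
Both $A$ and $S$ change sign under inversion. Choosing $G=(A-S)/(1+e^{-S})$ shows that $\langle(A-S)/(1+e^S)\rangle$ equals its own negative. Since $\ell'(S)=-1/(1+e^S)$, we obtain
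\begin{align}
\label{eq:firstorder}
    \big\langle\ell'(S)(A-S)\big\rangle=0 .
\end{align}

Next we bound the second-order remainder, as in the self-concordant analysis of logistic regression \cite{bach}. Put $X=|A-S|$. Taylor's formula and $\ell''(x)\geq e^{-|x|}/4$ give
\begin{align}
\begin{split}
    \ell(A)&-\ell(S)-\ell'(S)(A-S)\\
    &\geq\tfrac14e^{-|S|}\big(X-1+e^{-X}\big)\geq\tfrac14W,
\end{split}
\end{align}
where $W=e^{-|S|}X^2/(2+X)$. The last step is equivalent to $(2+X)e^{-X}+X-2\geq0$, which holds because the left side vanishes at $X=0$ and is increasing. Averaging and using Eq.~\eqref{eq:firstorder}, we find
\begin{align}
\label{eq:W}
    0\leq\langle W\rangle\leq4\big[\cL(h)-\cL_*\big].
\end{align}

Because $\gamma\leq1/2$, we have $X\leq W^\gamma e^{\gamma|S|}(2+X)^{1-\gamma}$. With $p=2\gamma/(1-\gamma)$, H\"older's inequality gives
\begin{align}
\label{eq:holder}
    \langle X\rangle\leq\langle W\rangle^\gamma
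    \Big[\big\langle e^{p|S|}\big\rangle\big\langle(2+X)^2\big\rangle\Big]^{(1-\gamma)/2}.
\end{align}
Energy conservation and Eqs.~\eqref{eq:gauss} and \eqref{eq:sensitivity} imply
\begin{align}
    |s_t|&\leq C+(\beta_--\beta_+)\big(|\bv|^2+|\bv_*|^2\big),\\
    |D\psi_{f_t}|&\leq2\kappa\big(2+|\bv|^2+|\bv_*|^2\big).
\end{align}
Hence $\langle(2+X)^2\rangle\leq C(1+\kappa)^2$. The exponential formula for Poisson sums gives
\begin{align}
    \big\langle e^{p|S|}\big\rangle\leq\sup_t\exp\Big[\lambda\int\big(e^{p|s_t|}-1\big)dq_t\Big].
\end{align}
This is finite, since Eq.~\eqref{eq:gamma} ensures $p(\beta_--\beta_+)<\beta_+$.

Finally, by Eqs.~\eqref{eq:weak}, \eqref{eq:Htheorem} and \eqref{eq:variation}, the mean of $A-S$ at fixed $t$ is
\begin{align}
    \lambda\int\big(D\psi_{f_t}-s_t\big)dq_t
    =\lambda\Big[\frac{d}{dt}h(f_t)+\frac{dH}{dt}\Big].
\end{align}
The left side of Eq.~\eqref{eq:stability} is thus at most $T\langle X\rangle/\lambda$, and Eqs.~\eqref{eq:W} and \eqref{eq:holder} complete the proof.
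\end{proof}

The proof gives more than the entropy production rate. Restricting $\langle X\rangle$ to the event that $\Pi$ contains exactly one collision bounds $\int dt\int|D(\psi_{f_t}+\log f_t)|\,dq_t$ by a constant times the right side of Eq.~\eqref{eq:stability}. A network with small excess loss therefore reproduces Boltzmann's entropy change collision by collision. We can now state the main result.

\begin{theorem}
\label{thm:main}
Consider protocol (C) or (R), and let $\cH$ be a compact family of networks of sensitivity $\kappa$. Let $h_N\in\cH$ minimize $\cL_N$ on a single run, up to an error that vanishes as $\eps\to0$. For every
\begin{align}
\label{eq:eta}
    \eta>C_1(1+\kappa)^{1-\gamma}\Big[\min_{\cH}\cL-\cL_*\Big]^\gamma,
\end{align}
the probability that
\begin{align}
\label{eq:main}
    \av\big[h_N(\bV_k)-h_N(\bV_0)+H(t_k)-H(0)\big]^2\leq\eta^2
\end{align}
tends to one. The same is true when $h_N$ is evaluated on an independent run.

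Moreover, there is a $\kappa_0$, depending only on $f_0$ and $T$, with the following property. Fix $\kappa\geq\kappa_0$, and let $\cH$ consist of the plain networks of sensitivity $\kappa$ with width $w$ and weights bounded by $w$. Then the right side of Eq.~\eqref{eq:eta} tends to zero as $w\to\infty$.
\end{theorem}

\begin{proof}
By Eq.~\eqref{eq:uniform}, $\cL(h_N)\to\min_\cH\cL$ in probability. Theorem~\ref{thm:stability} then bounds $|h_N(f_t)-h_N(f_0)+H(t)-H(0)|$, uniformly in $t$, by the right side of Eq.~\eqref{eq:eta} plus a vanishing error. The networks in $\cH$ are uniformly bounded and equicontinuous for weak convergence. By Eq.~\eqref{eq:lln}, replacing $f_{t_k}$ by the frames of any run thus causes a vanishing mean-square error. The last assertion follows from Appendix~\ref{app:approx}, which constructs plain networks of sensitivity $\kappa_0$ with $\langle|A-S|\rangle$ arbitrarily small. Each of them belongs to $\cH$ for all large $w$, after padding with zero weights.
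\end{proof}

Equation~\eqref{eq:main} bounds the least-squares residual used in Ref.~\cite{lier}, with the slope fixed to $-1$ and the offset fixed by the first frame. The exponent $\gamma=1/2$ cannot be improved. Multiplying the networks of Appendix~\ref{app:approx} by $1+a$ makes $A$ as close as we like to $(1+a)S$. The left side of Eq.~\eqref{eq:stability} then approaches $|a|\,[H(0)-H(T)]$, while the excess loss approaches a value at most $a^2\langle S^2\rangle/8$, by Eq.~\eqref{eq:firstorder} and $\ell''\leq1/4$.

The theorem also fixes the temperature. By Eq.~\eqref{eq:standardized}, the network $h_N$ corresponds to $N\tau=1/\sigma$, where $\sigma$ is the standard deviation of its outputs. Letting first $N$ and then $w$ tend to infinity, Eq.~\eqref{eq:main} gives
\begin{align}
\label{eq:tau}
    N\tau\to\frac{1}{\sigma_H},
\end{align}
where $\sigma_H$ is the standard deviation of $H(t)$ over $[0,T]$.

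A fixed temperature leads to a different outcome. Consider protocol (C) and a network for which $h(f_t)$ has standard deviation $\sigma_h>0$. We insert $\ell(x)=\log2-x/2+O(x^2)$ into Eq.~\eqref{eq:standardized}. The linear terms telescope. The quadratic terms contribute at most $C\av n_k^2/N^2$, which is $o(1/N)$ by Eq.~\eqref{eq:ui} with $r_k=n_k/N$. Thus, in probability,
\begin{align}
\label{eq:fixedtau}
    N\big[\log2-\cL^{(0)}(h,\tau)\big]\to\frac{\lambda}{2\tau T}\,\frac{h(f_T)-h(f_0)}{\sigma_h}.
\end{align}
The right side stays bounded as $h$ approaches $-H$, but it is unbounded over all networks. To see this, take $h$ with $|h(f_t)-h(f_0)+H(t)-H(0)|\leq\eta$ for all $t$. Since $dH/dt<0$ at $t=0$, we have $h(f_t)-h(f_0)\geq\eta$ outside an interval $[0,t_\eta]$, with $t_\eta\to0$ as $\eta\to0$. As $b\to\infty$, the network $\tanh(b[h-h(f_0)])$ has total increase tending to one and variance at most $4t_\eta/T+o(1)$. At fixed $\tau$ and large $N$, the standardized loss therefore prefers a step to the $H$-functional.

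The frame rate matters too. If $\Delta t$ stays fixed as $N\to\infty$, Eq.~\eqref{eq:lln} shows that $\cL_N\to0$ on consecutive frames for every network that increases strictly along $f_t$. The limiting loss then cannot distinguish $-H$ from increasing functions of it.

\section{Discussion}
We have shown that the temporal order of velocity snapshots determines the $H$-functional along the relaxation of a hard-disk gas, including its scale. Compared with Ref.~\cite{lier}, a numerical agreement has become a theorem with an error bound, the fitted slope has become a prediction, and one run is asymptotically sufficient.

Three ingredients produce this result. First, the frames are close enough that the entropy sometimes decreases from one to the next. The frequency of these decreases fixes the size of each increment, which monotonicity alone cannot do. Second, molecular chaos makes the odds of a collision against its inverse equal to $ff_*/f'f_*'$. Third, the loss is free to choose its own scale. Equation~\eqref{eq:tau} calls for a temperature of order $1/N$. This points in the same direction as the finding of Ref.~\cite{lier} that $\tau=0.1$ performs better than $\tau=1$, although an asymptotic statement cannot account for a particular simulation.

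The theorem has limits. It concerns near-minimizers of the loss for smooth networks, and it gives neither a rate in $N$ nor a guarantee that gradient descent finds them. It identifies $H$ on the distributions that the gas visits. It also excludes the exactly equal initial speeds of Ref.~\cite{lier}. For those data, the disks that have not yet collided form a singular part of $f_t$, so $H$ is infinite unless the velocities are binned. A narrow ring on an arbitrarily weak Gaussian background does satisfy our assumptions.

The main open problem is to treat consecutive frames beyond Lanford's time. Only Proposition~\ref{prop:poisson} is missing there, because the $L^1$ estimate of Ref.~\cite{dhm2} does not resolve the thin sets on which disks are about to collide. Future work could also consider polyatomic or reactive gases, since the proof of Theorem~\ref{thm:stability} relies mainly on the pairing of each collision with an inverse.

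\section{Methods}
All results are analytical. No simulations were run and no networks were trained.

\appendix
\onecolumngrid

\section{Collision statistics for consecutive frames}
\label{app:C}
We divide $[0,T]$ into blocks $[t_b,t_b+\delta]$ and compare the collisions in each block with those predicted by free flight from time $t_b$. We let $\eps\to0$ first and $\delta\to0$ afterwards. The constants do not depend on $\eps$ or $\delta$.

Fix $\bx_i$, $\bv_i$ and $\bv_j$, and put $\bu=\bv_i-\bv_j$. The positions of disk $j$ at time $t_b$ from which free flight produces an incoming contact at time $t$ are
\begin{align}
\label{eq:tube}
    \bx_j=\bx_i+\eps\bn+\bu(t-t_b),\qquad d\bx_j=\eps(\bu\cdot\bn)_+\,d\bn\,dt .
\end{align}
In particular, contact during a given interval of length $\eta$ confines $\bx_j$ to an area at most $2\eps|\bu|\eta$. We call such a contact a \textit{predicted collision} if it lies in the block and $|\bu|\delta<1/2$. For $\eps<1/4$, a pair has at most one, because a second free contact requires a relative displacement of at least $1-2\eps$. An \textit{error} is an actual collision that was not predicted, with the same time and velocities, or a predicted collision that does not occur.

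\medskip
\textit{Errors are rare.} We claim that every error gives rise to one of two events in the block:
\begin{enumerate}
\item[(i)] an actual collision with $|\bu|\delta\geq1/2$;
\item[(ii)] an actual collision of disks $i$ and $l$, just before or just after which free flight would bring $i$ into contact with a third disk $j$ within time $\delta$.
\end{enumerate}
Consider an unpredicted collision of $i$ and $j$. If neither has collided earlier in the block, we are in case (i). Otherwise, take the last earlier collision involving either of them. If it was between $i$ and $j$, the pair has since wound around the box, which is again case (i). If it involved a third disk, we are in case (ii). For a predicted collision of $i$ and $j$ that does not occur, take the first collision in the block involving either disk. It precedes the predicted contact and must involve a third disk, so we are in case (ii). Each event accounts for a bounded number of errors.

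To count these events, we lay a time grid of mesh $\eta$ over the block. On almost every trajectory, once $\eta$ is small enough, each event (ii) produces its own pair of a grid time and a triple $(i,l,j)$ with two properties. Disks $i$ and $l$ touch within time $\eta$ under forward or backward free flight, and disks $i$ and $j$ touch within time $2\delta$ under forward free flight. By Eqs.~\eqref{eq:lanford} and \eqref{eq:tube} and Fatou's lemma, the mean number of events (ii) is at most
\begin{align}
    C\,\frac{\delta}{\eta}\,N^3(\eps\eta)(\eps\delta)=CN\delta^2 .
\end{align}
The same argument with two disks bounds the mean number of collisions in any time interval by $CN$ times its length. For events (i), the Gaussian tail $|\bu|\geq1/(2\delta)$ supplies an additional factor $C\delta$. The mean number of errors in a block is therefore at most $CN\delta^2$. If $e_k$ is the number of errors in frame interval $k$, summing over blocks gives
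\begin{align}
\label{eq:errors}
    \E\av e_k\leq C\delta .
\end{align}

\textit{Predicted collisions are Poisson.} Fix two distinct times $t$ and $t'$ in the interior of a block, and let $k$ and $k'$ label the frame intervals containing them. We compute the joint factorial moments of the predicted collisions in these two intervals. A moment of order $m$ is a sum over $m$ distinct pairs of disks. Suppose that these pairs form a graph with $b$ vertices and $a$ connected components. Keeping only the constraints on a spanning forest, Eqs.~\eqref{eq:lanford} and \eqref{eq:tube} bound the contribution of such graphs by
\begin{align}
\label{eq:forest}
    C_mN^b(\eps\Delta t)^{b-a}\leq C_m'N^{2a-b}.
\end{align}
We always have $b\geq2a$, with equality only for disjoint pairs. All moments are thus bounded, and only disjoint pairs survive in the limit.

For disjoint pairs, we apply Eq.~\eqref{eq:tube} to each pair and rescale its contact time to a unit interval. Each pair yields the factor $N^2\eps\Delta t/2\to\lambda/2$. The argument of $F_{2m}(t_b)$ converges to a configuration in which the members of each pair are separated by $\bu(t-t_b)$ or $\bu(t'-t_b)$. This configuration is good for almost all positions and velocities. Indeed, the members of one pair can meet under backward free flight only if $\bu$ is parallel to a lattice vector. Members of different pairs can meet only if the relative position of the two pairs lies on one of finitely many segments. Lanford's theorem therefore gives $F_{2m}(t_b)\to\prod_if_{t_b}(\bv_i)$ along these sequences, and Eq.~\eqref{eq:lanford} permits dominated convergence. For bounded test functions that are symmetric in the two disks of a collision, the limiting factorial moments are those of two independent Poisson processes with intensity $\lambda q_{t_b}^\delta$. Here $q_{t_b}^\delta$ is the restriction of $q_{t_b}$ to $|\bu|\delta<1/2$.

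Let $\widetilde Y_k$ be the sum of $D\psi_{t_k}$ over the predicted collisions in interval $k$. All joint moments of $\widetilde Y_k$ and $\widetilde Y_{k'}$ converge to those of two independent Poisson sums with bounded jumps. Such sums are determined by their moments, so the joint law converges. The moment bounds then give convergence of $\E\ell(\widetilde Y_k)$, and show that the covariance of $\ell(\widetilde Y_k)$ and $\ell(\widetilde Y_{k'})$ vanishes. By dominated convergence in $t$ and $t'$, the block average of $\ell(\widetilde Y_k)$ converges in mean square to the corresponding Poisson average with intensity $\lambda q_{t_b}^\delta$.

\medskip
\textit{Conclusion.} The boundedly many frame intervals that straddle two blocks have bounded mean collision numbers and can be discarded. In the others, $Y_k$ is the sum of $D\psi_{t_k}$ over the actual collisions, so $|Y_k-\widetilde Y_k|\leq Ce_k$. Replacing $q_{t_b}^\delta$ by $q_t$ changes the Poisson average by at most a constant times their total variation distance, which vanishes uniformly as $\delta\to0$. Together with Eq.~\eqref{eq:errors}, this proves Eq.~\eqref{eq:poisson}.

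If $p_k$ is the number of predicted collisions in interval $k$, then $n_k\leq2(p_k+e_k)$, and $\E p_k^2\leq C$ by Eq.~\eqref{eq:forest}. The Cauchy--Schwarz inequality gives
\begin{align}
    \E\av n_kr_k\leq C\big(\E\av r_k^2\big)^{1/2}+C\delta+o(1).
\end{align}
This proves Eq.~\eqref{eq:ui}, and the choice $r_k=1$ bounds $\av n_k$.

\section{Collision statistics for redrawn positions}
\label{app:R}
Given $N$, the initial velocities are independent with density $f_0$. By the law of large numbers and energy conservation, with probability tending to one we have $1/2\leq N\eps\leq2$ and $\sum_i|\bv_i|^2\leq CN$ in every frame. We condition on such a run, so that the only randomness lies in the redrawn positions. Different frames are then independent. Their velocities have absolutely continuous laws, so almost surely the flow is defined for almost all redrawn positions.

Independent uniform positions avoid overlaps with probability at least $\prod_{j<N}(1-j\pi\eps^2)$, which is bounded away from zero. Every probability is therefore at most $C$ times the Lebesgue measure of the corresponding set of nonoverlapping positions. We also use that the $\eps$-neighborhood of a curve of length $d$ has area at most $2\eps d+\pi\eps^2$.

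\medskip
\textit{Second moment.} Until its first collision, disk $i$ flies freely and the other disks move as if it were absent. Given their initial positions, the set of $\bx_i$ for which $i$ collides within $\Delta t$ thus has area at most
\begin{align}
\label{eq:cavity}
    \sum_{j\neq i}\Big[2\eps\int_0^{\Delta t}dt\,|\bv_i-\bv_j(t)|+\pi\eps^2\Big]\leq\frac{C(1+|\bv_i|)}{N},
\end{align}
where we used the energy bound in the system without $i$. Summing over $i$ gives $\E n_k\leq C$.

Now suppose that $i$ and $j$ both collide, and that the first collision of $j$ is strictly earlier than that of $i$. Then $j$ also collides in the system without $i$. Applying Eq.~\eqref{eq:cavity} first to $\bx_i$, and then to $\bx_j$ in that smaller system, bounds the probability by $C(1+|\bv_i|)(1+|\bv_j|)/N^2$. The only other possibility is that $i$ and $j$ share their first collision, and there are at most $n_k$ such ordered pairs. Hence
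\begin{align}
\label{eq:secondmoment}
    \E n_k^2\leq2\,\E n_k+C\leq C .
\end{align}
By the Cauchy--Schwarz inequality, this proves the assertions of Proposition~\ref{prop:poisson} about $n_k$.

\medskip
\textit{Reduction to free flight.} We now call a pair predicted if free flight brings it into contact within $\Delta t$. All speeds are at most $C\sqrt N$, so no disk travels farther than $C/\sqrt N$ and winding around the box is impossible. If the predicted pairs are disjoint and no disk collides twice, the actual and predicted collisions coincide.

The probability that two predicted pairs share a disk is at most $CN^{-4}\sum_{i,j,l}|\bv_i-\bv_j||\bv_i-\bv_l|\leq C/N$. Next, consider the first moment at which some disk collides for a second time. A member of a predicted pair, moving on its two-body trajectory, then meets either a freely flying third disk or a member of another predicted pair. Translating the third disk or the other pair rigidly, we see that this contact confines one position to an area at most $CN^{-2}(1+\sum|\bv|)$, where the sum runs over the three or four disks involved. Each predicted pair contributes a further factor $CN^{-2}|\bu|$. No speed appears to a power higher than two, so the energy bound gives a total probability at most $C(N^3N^{-4}+N^4N^{-6})\leq C/N$.

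\medskip
\textit{Poisson limit.} Take any sequence of frames with $N\eps\to1$, $t_k\to t$ and $\mu_k\to f_t$ weakly. By the energy bound, the mean number of predicted pairs involving a speed above $R$ is at most $C/R$. For the remaining pairs, we compute factorial moments as in Appendix~\ref{app:C}. The bound~\eqref{eq:forest} again removes pairs that share a disk.

For disjoint pairs, we need the joint density of $m$ positions. Let $Z_n$ be the probability that $n$ independent uniform disks do not overlap. Each disk excludes an area $\pi\eps^2$ from any other, so
\begin{align}
    (1-N\pi\eps^2)^mZ_{N-m}\leq Z_N\leq Z_{N-m}.
\end{align}
For the same reason, with $m$ nonoverlapping positions fixed, the measure of the allowed positions of the other disks lies between $(1-mN\pi\eps^2)Z_{N-m}$ and $Z_{N-m}$. The joint density is therefore $1+O(1/N)$ on nonoverlapping configurations. Equation~\eqref{eq:tube} and the weak convergence of $\mu_k$ now give the factorial moments of a Poisson process with intensity $\lambda q_t$, restricted to speeds below $R$. Letting $R\to\infty$, we find that $Y_k$ converges in law to $\sum_{c\in\Pi}D\psi_t(c)$ at this value of $t$. Since $|Y_k|\leq Cn_k$, Eq.~\eqref{eq:secondmoment} shows that $\E\ell(Y_k)$ converges as well.

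The sequence was arbitrary and $[0,T]$ is compact. Thus $\E\ell(Y_k)$ is uniformly close to its Poisson value at $t_k$ whenever $\eps$, $|N\eps-1|$ and $\operatorname{dist}(\mu_k,f_{t_k})$ are small. By Eq.~\eqref{eq:lln}, this covers all but a vanishing fraction of the frames, and the others have bounded means. Finally, independence and Eq.~\eqref{eq:secondmoment} bound the conditional variance of $\av\ell(Y_k)$ by $C/N_t$. This proves Eq.~\eqref{eq:poisson}.

\section{Networks with nearly optimal loss}
\label{app:approx}
Put $g_t=-\log f_t$. By Eq.~\eqref{eq:gauss}, $|g_t|\leq\kappa_1(1+|\bv|^2)$ for some $\kappa_1$. We use the norm
\begin{align}
    \|g\|=\int d\bv\,|g(\bv)|\,(1+|\bv|)\,e^{-\beta_+|\bv|^2}.
\end{align}
Applying Eq.~\eqref{eq:gauss} to $q_t$ and to its image under $c\mapsto c^\dagger$ gives $\int|Dg|\,dq_t\leq C\|g\|$. Since $|\ell'|\leq1$,
\begin{align}
\label{eq:approxgoal}
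    \cL(h)-\cL_*\leq\langle|A-S|\rangle\leq C\sup_t\|\psi_{f_t}-g_t\| .
\end{align}
We make the right side small by a smoothed version of the Gibbs variational principle $-H(t)=\min_{t'}\int d\bv\,g_{t'}f_t$.

The map $t\mapsto g_t$ is continuous in our norm. The relative entropy $K(t,t')=\int d\bv\,(g_{t'}-g_t)f_t$ is therefore continuous on $[0,T]^2$. It is nonnegative and vanishes only when $g_t=g_{t'}$. Given $\eta>0$, compactness provides a $\zeta>0$ such that $K(t,t')\leq\zeta$ implies $\|g_{t'}-g_t\|\leq\eta$. Choose times $t^{(1)},\dots,t^{(J)}$ such that $\min_jK(t,t^{(j)})\leq\zeta/4$ for every $t$.

Each $g_{t^{(j)}}$ can be approximated in norm by compactly supported continuous functions with the same quadratic bound. These are continuous functions of $\by$ on the closed unit disk, so $\tanh$ networks with one hidden layer approximate them uniformly \cite{hornik}. We thus obtain networks $\varphi_j$ with
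\begin{align}
    |\varphi_j|\leq2\kappa_1(1+|\bv|^2),\qquad
    \|\varphi_j-g_{t^{(j)}}\|\leq\eta,\qquad
    \sup_t\Big|\int d\bv\,(\varphi_j-g_{t^{(j)}})f_t\Big|\leq\frac{\zeta}{8}.
\end{align}
We take them as the components of the encoder and define, for $b>0$,
\begin{align}
    h(\mu)=-\frac1b\log\sum_{j=1}^J\exp\Big(-b\int\varphi_j\,d\mu\Big).
\end{align}
Its first variation is $\psi_\mu=\sum_j\pi_j\varphi_j$, where the weights $\pi_j\propto\exp(-b\int\varphi_j\,d\mu)$ sum to one. Its sensitivity is therefore $2\kappa_1$, whatever the values of $J$ and $b$.

At $\mu=f_t$, consider an index $j$ with $K(t,t^{(j)})>\zeta$. Its value of $\int\varphi_j\,d\mu$ exceeds the smallest one by at least $\zeta-\zeta/4-2\zeta/8=\zeta/2$, so $\pi_j\leq e^{-b\zeta/2}$. Every other index has $\|\varphi_j-g_t\|\leq2\eta$. Hence
\begin{align}
    \sup_t\|\psi_{f_t}-g_t\|\leq2\eta+CJe^{-b\zeta/2}\leq3\eta
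\end{align}
for large $b$.

It remains to replace the outer function by a network. The pooled features range over a bounded set. On such a set, $\tanh$ networks with one hidden layer approximate any smooth function uniformly, together with its gradient \cite{hornik}. The replacement therefore changes $\psi_\mu(\bv)$ by an arbitrarily small amount, uniformly in $\mu$ and $\bv$. The result is a plain network of sensitivity $\kappa_0=3\kappa_1$ for which the right side of Eq.~\eqref{eq:approxgoal} is at most $C\eta$.

\end{document}
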